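\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title[The Intersection of Weak Solutions]{The Intersection of Weak Solutions to Generated Jacobian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weak solution of the second boundary value problem for a generated Jacobian equation is not determined by its value at a point. In every dimension $n\geq3$ we construct two distinct convex solutions with the same data which agree at interior points. The generating function is smooth and satisfies the weak Ma--Trudinger--Wang condition, the source is a box with density between two positive constants, and the target measure is absolutely continuous. Thus Rankin's non-intersection theorem for $C^{1,1}$ solutions does not extend to Aleksandrov solutions. We also show that the dimension is optimal: in the plane, distinct weak solutions with connected sections cannot intersect, whatever the target measure.
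\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Aleksandrov \cite{Aleks} proved that the integral curvature determines a convex body up to a dilation. B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} extended this to the Gauss Image Problem. Semenov \cite{Semenov} then treated arbitrary measures, and showed that the polar bodies of two solutions are dilates on each rectifiably connected part of the support. Ford \cite{Ford} has obtained a result of the same kind for Kantorovich potentials. In all of these problems a one-parameter group, of dilations or of additive constants, acts on the solutions. Once uniqueness modulo the group is known, two solutions with a common point coincide.

No such group is available in near-field optics \cite{KO,KW,GH}, or in matching markets where utility is not quasilinear \cite{NS}. Trudinger \cite{Tru} introduced \emph{generated Jacobian equations} as a common framework for these problems; see \cite{Primer} for a survey. One is given a function $g(x,y,z)$, a measure $\mu$ on a domain $\Omega\subset\R^n$ and a measure $\nu$. One looks for a function
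\[
u(x)=\max_y g(x,y,z(y))
\]
such that the map sending $x$ to the maximizing $y$ pushes $\mu$ forward to $\nu$. Since there is no group to factor out, the existence theorems produce a solution through a prescribed point; see \cite{KW}, \cite{GH} and \cite[Theorem 3.5]{RankinThesis}. This leads to the following question.

\smallskip
\noindent\textbf{The intersection problem.} \emph{Suppose that $u_0$ and $u_1$ are weak solutions for the same $g$, $\mu$ and $\nu$, and that $u_0(x_0)=u_1(x_0)$ at some $x_0\in\Omega$. Does it follow that $u_0=u_1$?}
\smallskip

Rankin \cite{Rankin}, \cite[Chapter 5]{RankinThesis} proved that the answer is positive for $C^{1,1}$ solutions with regular data. His argument combines a lemma of Aleksandrov with linear elliptic theory. Awanou and Tsogtgerel \cite{AT} extended its first step to weak solutions: two Aleksandrov solutions have the same gradient wherever they are equal and differentiable. For finitely supported $\nu$ there are uniqueness theorems in optics, see for example \cite{GH}, and the linearized problem is analyzed in \cite{GMT}. The regularity theory of \cite{GK} gives $C^{1,\alpha}$ solutions under further hypotheses on the data, and so does not reduce the question to Rankin's theorem. To our knowledge, the problem has remained open for weak solutions.

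\medskip
We show that the answer is negative. Fix an even function $b\in C^\infty(\R)$ with $0\le b\le1$, such that $b=1$ on $[-\frac18,\frac18]$ and $b=0$ outside $[-\frac14,\frac14]$. For $n\ge3$ put
\begin{equation}\label{eq:g}
g(x,y,z)=x\cdot y+z\big(1+x_3\,b(y_2)\big).
\end{equation}
This function satisfies the usual twist and nondegeneracy conditions (A1), (A1*) and (A2), which are recalled in Section \ref{sec:prelim}. It is affine in $x$, so it also satisfies the weak Ma--Trudinger--Wang condition (A3w) of \cite{Tru}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $g$ be given by \eqref{eq:g}. There exist an open box $\Omega\subset\R^n$ which meets the subspace $\{x_1=x_2=0\}$, a probability measure $\mu=f\,dx$ on $\Omega$ with $C^{-1}\le f\le C$, an absolutely continuous probability measure $\nu$ with compact support, and two convex weak solutions $u_0,u_1$ for $(g,\mu,\nu)$ such that
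\[
u_0=u_1\ \text{ on }\ \Omega\cap\{x_1=x_2=0\},\qquad u_0<u_1\ \text{ on the rest of }\ \Omega .
\]
Both functions are also solutions in the sense of Aleksandrov.
\end{thm}

If $f^*$ is the density of $\nu$, the equation in Theorem \ref{thm:main} is of classical Monge--Amp\`ere type:
\[
\big(1+x_3b(\partial_2u)\big)\,f^*\big(\nabla u-(u-x\cdot\nabla u)\,b(\partial_2u)\,(0,0,1,0,\dots,0)\big)\,\det D^2u=f .
\]

Our second result shows that nothing of this kind happens in the plane. We say that $u$ has \emph{connected sections} if every set $\{x\in\bar\Omega: u(x)\le g(x,y,z)\}$ is connected. This is the form in which (A3w) and the generalized convexity of $\Omega$ usually enter the theory \cite{Loeper,Tru,GK}. The solutions in Theorem \ref{thm:main} have convex sections.

\begin{thm}\label{thm:plane}
Let $\Omega\subset\R^2$ be a bounded domain and let $g$ satisfy (A1) and (A2). Let $\mu=f\,dx$, where $f$ is bounded on $\Omega$ and bounded away from zero on compact subsets of $\Omega$. Let $\nu$ be any probability measure with compact support. If two weak solutions for $(g,\mu,\nu)$ have connected sections and agree at one point of $\Omega$, then they are identical.
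\end{thm}

\begin{rmk}
Theorem \ref{thm:plane} assumes neither differentiability nor strict convexity of the solutions, and it imposes no condition on the shape of the support of $\nu$. Together, the two theorems say that for solutions with connected sections the intersection problem has a positive answer when $n=2$ and a negative answer for every $n\ge3$.
\end{rmk}

Both proofs start from the idea of \cite{Semenov}. There, two solutions are joined by their harmonic mean, which is a linear variation on the dual side. The symmetric difference of the two images of a set is swept out by its moving boundary. After a dilation, Aleksandrov's comparison argument shows that the swept region carries no mass.

We use the same variation, $z_0+t(z_1-z_0)$. Without a group, the swept regions need not be null. All that the equation says is that, for each set of targets, the mass swept in equals the mass swept out. In the plane we turn this balance into a logarithmic estimate in the spirit of Moser \cite{Moser}. The calculation is carried out with the soft maximum familiar from entropic transport; see \cite{KLM}. In higher dimensions we read the balance as the condition for a circulation on a directed graph, whose arcs are the swept regions. We then design a convex function for which this graph carries a circulation with bounded density. The mass in this circulation descends towards the contact set along a chain which has infinite length in the target space. This recalls Whitney's example \cite{Whitney}, which is the reason for the rectifiability assumption in \cite{Semenov}.

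Let us state what the theorems do not cover. In Theorem \ref{thm:main} the density $f$ is discontinuous, and $f^*$ is unbounded and is positive only on a countable union of balls. We do not know whether there is an example with $f$ continuous, or with $f^*$ bounded above and below on a domain. We also do not know whether connected sections are needed in Theorem \ref{thm:plane}.

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:model} we construct a piecewise affine convex function of two variables and describe its cells. In Section \ref{sec:swept} we estimate the regions swept out when this function is varied, and balance them by a density. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Theorem \ref{thm:plane} is proved in Section \ref{sec:plane}, which depends only on Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $|A|$ for the Lebesgue measure of $A$ and $\nabla$ for the gradient in $x$. The notation $\alpha\asymp\beta$ means $C^{-1}\beta\le\alpha\le C\beta$.

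Let $\Omega\subset\R^n$ be a bounded domain and let $\mathcal U$ be an open neighborhood of $\bar\Omega$. Let $\mathcal V\subset\R^n\times\R$ be an open set whose intersection with each vertical line is an interval. A \emph{generating function} is a function $g\in C^3(\mathcal U\times\mathcal V)$ with $g_z>0$. The opposite sign, used in \cite{Tru}, is obtained by replacing $z$ with $-z$. The standard conditions are the following.
\begin{itemize}
\item[(A1)] For each $x$, the map $(y,z)\mapsto(g,\nabla g)(x,y,z)$ is injective.
\item[(A2)] The Jacobian determinant of this map does not vanish.
\item[(A1*)] For each $(y,z)$, the map $x\mapsto g_y/g_z$ is injective.
\end{itemize}
If $\mathcal P\subset\mathcal V$ is compact, then (A1), (A2) and compactness give
\begin{equation}\label{eq:bilip}
|y-y'|+|z-z'|\le C\big(|g(x,y,z)-g(x,y',z')|+|\nabla g(x,y,z)-\nabla g(x,y',z')|\big)
\end{equation}
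for all $x\in\bar\Omega$ and $(y,z),(y',z')\in\mathcal P$.

Let $Y\subset\R^n$ be compact and let $z:Y\to\R$ be continuous, with graph in $\mathcal V$. Put
\begin{equation}\label{eq:u}
u(x)=\max_{y\in Y}g(x,y,z(y)),\qquad x\in\bar\Omega .
\end{equation}
We say that $y$ is \emph{in contact} at $x$ if it attains this maximum. The function $u$ is locally Lipschitz in $\Omega$. By (A1), only one $y$ is in contact at a point where $u$ is differentiable. We denote it by $T_u(x)$.

\begin{defi}
Let $\mu$ be an absolutely continuous probability measure on $\Omega$, and let $\nu$ be a probability measure with compact support $Y$. A function $u$ of the form \eqref{eq:u} is a \emph{weak solution} for $(g,\mu,\nu)$ if $T_u$ pushes $\mu$ forward to $\nu$. It is a solution \emph{in the sense of Aleksandrov} if, for every Borel set $\omega\subset\Omega$, the set of $y$ which are in contact at some point of $\omega$ has $\nu$-measure $\mu(\omega)$.
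\end{defi}

For a weak solution, every $y\in Y$ is in contact at some point of $\bar\Omega$. Indeed, the set of such $y$ is closed and has full $\nu$-measure.

\begin{lem}
The function \eqref{eq:g} is a generating function on $\{x_3>-\frac12\}\times\R^n\times\R$, and it satisfies (A1), (A2) and (A1*).
\end{lem}

\begin{proof}
We have $g_z=1+x_3b(y_2)>\frac12$ and $z=g-x\cdot\nabla g$. The vector $\nabla g$ is obtained from $y$ by adding $zb(y_2)$ to the third coordinate. Hence $(y,z)$ is a smooth function of $(g,\nabla g)$, which gives (A1) and (A2). The third coordinate of $g_y/g_z$ is $x_3/(1+x_3b(y_2))$, and it determines $x_3$. The other coordinates then determine the rest of $x$.
\end{proof}

\section{Properties of the Model Convex Function}\label{sec:model}

In this section $\xi=(x_1,x_2)$ ranges over the quadrant $[0,\infty)^2$. Put
\[
\eps=2^{-5},\qquad J_k=5(k+4),\qquad I=\{(k,j)\in\mathbb Z^2: k\ge0,\ 0\le j\le J_k+1\}.
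\]
We call $k$ the \emph{level} of the index $i=(k,j)$. The index is a \emph{strip} if $j\le J_k$, and a \emph{lid} if $j=J_k+1$. A strip with $j=0$ is called a \emph{base}. Define
\[
\delta_i=2^{-\min(j,J_k)},\qquad p_i=\eps^{4k}\delta_i^2,\qquad q_i=\eps^{5k}\delta_i^2,\qquad h_i=\eps^{5k}\delta_i^3 .
\]
Thus $\delta_i=\eps^{k+4}$ for the last strip and for the lid of level $k$. Let
\begin{equation}\label{eq:e}
e_i(\xi)=\begin{cases}\delta_i\,(\eps^kx_1-x_2-q_i)&\text{for a strip},\\ \delta_i\,(x_2-q_i)&\text{for a lid},\end{cases}
\qquad\qquad E=\sup_{i\in I}e_i .
\end{equation}
These affine functions have pairwise distinct gradients, and $e_i(0)=-h_i$. Since $e_i\le\eps^k(x_1+x_2)$, we have $E(0)=0$. For $\xi\ne0$, a lid or a base of high level shows that $E(\xi)>0$. Hence $E$ is locally a maximum of finitely many $e_i$ away from the origin.

Fix $L$ so large that $\{E\le2\}\subset[0,L)^2$. The \emph{cell} of $i$ is the convex set
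\[
C_i=\{\xi\in[0,L]^2:e_i(\xi)=E(\xi)\}.
\]
Roughly speaking, the strips of level $k$ form a chain which runs towards the origin in the sector where $x_2/x_1$ is about $\eps^k$. The chain begins at the base and ends at the lid.

We often use the \emph{coordinates of $i$}. These are given by $x_1=p_iX_1$ and $x_2=q_iX_2$, with all values of functions divided by $h_i$. Let $i'=(k',j')$, $m=k'-k$ and $r=\delta_{i'}/\delta_i$. In the coordinates of $i$, the function $e_{i'}$ becomes
\begin{equation}\label{eq:scaled}
r\,(\eps^mX_1-X_2-\eps^{5m}r^2)\ \text{ for a strip},\qquad r\,(X_2-\eps^{5m}r^2)\ \text{ for a lid}.
\end{equation}

Put $c_1=\eps^2/16$, and define the enlarged cell
\[
N_i=\{\xi\in[0,L]^2:e_i(\xi)\ge E(\xi)-c_1h_i\}.
\]
We call $i$ and $i'$ \emph{neighbors} if $N_i\cap N_{i'}\neq\varnothing$.

\begin{lem}\label{lem:box}
There are constants $C$ and $N_0$ with the following properties.
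\begin{enumerate}
\item On $N_i$ we have $x_1\le Cp_i$, $x_2\le Cq_i$ and $c_1h_i\le e_i\le E\le Ch_i$.
\item If $i$ and $i'$ are neighbors, then $|k-k'|+|j-j'|\le N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We work at a point of $N_i$, in the coordinates of $i$.

First we show that $e_i\ge c_1$. If $j<J_k$, comparison with $(k,j+1)$ gives
\[
X_1-X_2-1\ge\tfrac12(X_1-X_2-\tfrac14)-c_1,
\]
so $e_i\ge\frac34-2c_1$. Now let $j\ge J_k$. Since $E\ge0$, we have $e_i\ge-c_1$, and therefore $\max(X_1,X_2)\ge\frac12$. The last strip and the lid of level $k+1$ are
\[
\eps(\eps X_1-X_2-\eps^7)\qquad\text{and}\qquad\eps(X_2-\eps^7).
\]
The second is at least $\eps^2/8$ when $X_2\ge\eps/4$, and the first is at least $\eps^2/8$ otherwise. So $E\ge2c_1$ and $e_i\ge c_1$. In particular,
\begin{equation}\label{eq:lower}
X_1\ge1+X_2\ \text{ if $i$ is a strip},\qquad X_2\ge1\ \text{ if $i$ is a lid}.
\end{equation}

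Next we bound $X_1$ and $X_2$. There are finitely many indices of level $0$, so we may assume $k\ge1$. If $i$ is a strip, compare it with $(k-1,\min(j,J_{k-1}))$, for which $1\le r\le\eps^{-1}$. By \eqref{eq:scaled} and \eqref{eq:lower}, this function is at least $31X_1-C$, while $e_i\le X_1$. Hence $X_2\le X_1\le C$. If $i$ is a lid, comparison with the lid of level $k-1$ bounds $X_2$, and comparison with $(k,J_k)$ then bounds $X_1$. This proves (1).

For (2), part (1) gives $h_i\asymp h_{i'}$. We claim that $p_i\asymp p_{i'}$. Note that $h_iq_i=p_i^{5/2}$, and consider a point of $N_i\cap N_{i'}$. For two strips, (1) and \eqref{eq:lower} give $p_i\asymp x_1\asymp p_{i'}$. For two lids they give $q_i\asymp x_2\asymp q_{i'}$. If $i$ is a strip and $i'$ is a lid, they give $p_i\le Cp_{i'}$ and $q_{i'}\le Cq_i$. The claim follows in each case, and so does $q_i\asymp q_{i'}$. Since $\eps^k=q_i/p_i$ and $\delta_i=h_i/q_i$, we obtain (2).
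\end{proof}

By Lemma \ref{lem:box}, each $C_i$ is a polygon. Each of its sides lies on the boundary of the square, or on a line $\{e_i=e_{i'}\}$ where $i'$ is a neighbor of $i$. The \emph{type} of $i$ consists of the polygon $C_i$ and the functions $e_{i'}$ with $|k-k'|+|j-j'|\le N_0$, all written in the coordinates of $i$.

\begin{lem}\label{lem:types}
There are only finitely many types.
\end{lem}

\begin{proof}
In \eqref{eq:scaled}, the integer $m$ and the power of two $r$ range over finite sets. So the functions come from a finite list. Only finitely many cells reach the lines $x_1=L$ and $x_2=L$. The sides of the other cells lie on the coordinate axes or on lines determined by the list.
\end{proof}

We say that $i$ and $i'$ are \emph{adjacent} if there is a point of $(0,L)^2$ at which $e_i$ and $e_{i'}$ equal $E$ and no other function does. The two cells then have nonempty interiors and a common side. Let $o=(0,0)$, and let $o^*$ be the lid of level $0$.

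\begin{lem}\label{lem:adj}
The following hold.
\begin{enumerate}
\item The indices $(k,j)$ and $(k,j+1)$ are adjacent for $0\le j\le J_k$.
\item Every $i\ne o^*$ is adjacent to an index $n(i)$ of the following kind. If $i$ is a lid, then $n(i)$ is a lid of smaller level. If $i$ is a strip, then $n(i)$ has smaller level or is the lid of the same level. In particular, $n(o)=o^*$.
\item If $i\neq o$ is a base, then $n(i)$ has smaller level and is not a base.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i=(k,j)$ be a strip, and use its coordinates. We first check that
\begin{equation}\label{eq:small}
e_{i'}\le\tfrac14\quad\text{on }[0,4]\times[\tfrac14,2]\quad\text{whenever }k'\ne k .
\end{equation}
A strip with $m\ge1$ is negative there, because $\eps X_1<X_2$. A strip with $m\le-1$ is positive only if $r<\eps^{-2m}\sqrt{X_1}$, and then it is at most $\eps^{-m}X_1^{3/2}\le\frac14$. For a lid we always have $r\le\eps^m$. A lid with $m\le-1$ is positive only if $r^2<2\eps^5$. So every lid with $m\ne0$ is at most $\eps X_2$ when $X_2\le2$. This proves \eqref{eq:small}. The lid of level $k$ is at most $X_2$.

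Suppose $j<J_k$. At the point $(2,\frac14)$ the strips of level $k$ take the values $r(\frac74-r^2)$. This equals $\frac34$ for $r=1$ and $r=\frac12$, and it is smaller for other powers of two. Suppose instead that $j=J_k$. At the point $(4,2)$ both $e_i$ and the lid of level $k$ equal $1$, and the other strips of level $k$ are negative. Together with \eqref{eq:small}, this proves (1).

Thus every cell has nonempty interior. It follows that exactly two functions equal $E$ at a point of $(0,L)^2$ in the relative interior of a side of a cell. Indeed, all such functions agree along the side. If there were three, one would be a convex combination of the other two, and its cell would lie in a line.

For (2), let $i$ be a strip. At $(\frac94,\frac14)$ we have $e_i=1$, and all other functions are at most $\frac78$. Start at a nearby point and follow the ray in the direction $(1,1)$. Along the ray, the strips of level $k$ are constant, with $e_i$ close to $1$, and the strips of higher level decrease. A lid of higher level can be as large as the lid of level $k$ only where $X_2\le2$, and there it is at most $2\eps$. The lid of level $k$ grows, so the ray leaves $C_i$. It does so inside the square, by the choice of $L$. We choose the starting point so that the ray avoids the vertices of $C_i$, and we let $n(i)$ be the index across the side which it meets. This index is of the required kind.

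If $i\ne o^*$ is a lid, we follow instead an upward vertical ray from a generic interior point of $C_i$. Along it, $e_i$ grows faster than all strips and all lids of higher level. The inequality $e_i\ge e_{o^*}$ forces $x_2\le1$, and hence $e_i\le 1$. So the ray leaves $C_i$ inside the square, and it enters the cell of a lid of smaller level.

For (3), let $i=(k,0)$ with $k\ge1$. At the point of the ray with $X_1=\eps^{-4}$, the function of the strip $(k-1,1)$ is at least
\[
\tfrac12\big(\eps^{-5}-\eps^{-4}-\tfrac14\eps^{-5}\big)>2 .
\]
So the ray leaves $C_i$ at a point with $X_2<X_1<\eps^{-4}$. At such a point the bases of smaller level are negative by \eqref{eq:scaled}. The lid of level $k$ is at most $\eps^{k+4}X_2<\eps$ there. Therefore $n(i)$ is none of these.
\end{proof}

\section{Swept Regions and Related Measure Theory}\label{sec:swept}

We now raise each $e_i$ by a small amount, which for a base depends on a third variable. Let $\gamma=\min\{(2/3)^{N_0+1},(\eps/12)^5\}$, and put
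\[
\zeta_i=\zeta_*\,\gamma^k(3/2)^j,\qquad \Phi_i=\frac{p_iq_i}{h_i}\,\zeta_i\asymp\zeta_*\,(\eps^4\gamma)^k(3/4)^j .
\]
The number $\zeta_*>0$ is chosen in Lemma \ref{lem:swept}. The choice of $\gamma$ has two consequences. First, $\zeta_i\le C\zeta_*h_i$ for all $i$, since $j\le5k+21$. Second,
\begin{equation}\label{eq:ratio}
\zeta_{i'}\ge\tfrac32\,\zeta_i\quad\text{if $i'$ is a neighbor of $i$ with smaller level.}
\end{equation}
By Lemma \ref{lem:box} there is a constant $K\ge1$, independent of $\zeta_*$, such that $\zeta_{i'}\le K\zeta_i$ for all neighbors $i,i'$. Similarly, $\Phi_i\asymp\Phi_{i'}$ for neighbors. Let
\[
\Omega_+=(0,L)^2\times(0,2K+1)\times(0,1)^{n-3},\qquad
a_i(x)=\begin{cases}1+x_3&\text{if $i$ is a base},\\ 1&\text{otherwise}.\end{cases}
\]

For $i\ne o$ we define a \emph{successor} $S(i)$ and a \emph{predecessor} $P(i)$. We put $S(o^*)=o$, and $S(i)=n(i)$ for all other $i$. We put $P(k,j)=(k,j-1)$ for $j\ge1$, and $P(k,0)=n(k,0)$ for $k\ge1$. By Lemma \ref{lem:adj}, both $S(i)$ and $P(i)$ are adjacent to $i$. Iterating either map leads from any index to $o$. We call the pairs $(i,S(i))$ and $(P(i),i)$ the \emph{arcs}. By Lemma \ref{lem:adj} and \eqref{eq:ratio}, every arc $(i,i')$ satisfies one of the following:
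\begin{equation}\label{eq:arcs}
\zeta_{i'}\ge\tfrac32\zeta_i,\qquad\text{or}\qquad\text{$i'$ is a base and $i$ is not.}
\end{equation}

\begin{lem}\label{lem:trees}
Let $i\ne o$. Let $\mathcal S_i$ be the set of indices which are taken to $i$ by some iterate of $S$, including $i$ itself. Define $\mathcal P_i$ in the same way using $P$. Then
\[
\sum_{i'\in\mathcal S_i}\Phi_{i'}+\sum_{i'\in\mathcal P_i}\Phi_{i'}\le C\Phi_i .
\]
\end{lem}

\begin{proof}
On the way from $i'\in\mathcal S_i$ to $i$, every step lowers the level, except possibly one step from a strip to a lid. So an element of $\mathcal S_i$ has level $k+m$ with $m\ge0$, and it satisfies $j'\ge j-N_0(m+1)$. The first sum is therefore at most
\[
C\Phi_i\sum_{m\ge0}\gamma^m(4/3)^{N_0(m+1)},
\]
and this series converges.

The elements of $\mathcal P_i$ have level at least $k$. Those of level $k$ have $j'\ge j$, and they contribute at most $C\Phi_i$. If $\mathcal P_i$ contains an index of higher level, then some $(k,j')$ with $j'\ge j$ is the predecessor of a base. In this case $j\le N_0$. The sum of $\Phi$ over all indices of level at least $k$ is then at most $C\Phi_{(k,0)}\le C\Phi_i$.
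\end{proof}

The next definition allows errors which we shall need in order to make $\nu$ absolutely continuous.

\begin{defi}
A family of continuous functions $v_i^\ell$ on $\bar\Omega_+$, with $i\in I$ and $\ell\in\{0,1\}$, is \emph{admissible} if
\begin{equation}\label{eq:adm}
\big|\,v_i^\ell(x)-x_2-e_i(x_1,x_2)-(\ell+1)\,a_i(x)\,\zeta_i\,\big|\le\frac{\zeta_i}{100},
\end{equation}
and if $\{v_i^\ell=v_{i'}^\ell\}$ is a null set whenever $i\ne i'$. For such a family we put
\[
u_\ell=\sup_i v_i^\ell,\qquad C_i^\ell=\{x\in\Omega_+:v_i^\ell(x)=u_\ell(x)\},\qquad A_{ii'}=C_i^0\cap C_{i'}^1 .
\]
\end{defi}

Up to a null set, $C_i^0\,\triangle\,C_i^1$ is the union of the sets $A_{ii'}$ and $A_{i'i}$ with $i'\ne i$. These are the regions swept out by the walls of the cell as we pass from $u_0$ to $u_1$. Their volumes are
\[
\out(i)=\sum_{i'\ne i}|A_{ii'}|,\qquad \inn(i)=\sum_{i'\ne i}|A_{i'i}| .
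\]

\begin{lem}\label{lem:swept}
If $\zeta_*$ is small enough, the following hold for every admissible family, with constants that do not depend on the family.
\begin{enumerate}
\item We have $u_0=u_1=0$ where $x_1=x_2=0$. At all other points of $\bar\Omega_+$ both suprema are locally finite maxima, and $x_2<u_0<u_1$.
\item $\out(i)+\inn(i)\le C\Phi_i$ for every $i$.
\item $|A_{ii'}|\ge c\,\Phi_i$ for every arc $(i,i')$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\zeta_*$, \eqref{eq:adm} gives
\begin{equation}\label{eq:between}
x_2+e_i<v_i^0<v_i^1\le x_2+e_i+C\zeta_i\le x_2+e_i+c_1h_i .
\end{equation}
Since $e_i(0)=-h_i$, part (1) follows from \eqref{eq:between} and the properties of $E$ noted after \eqref{eq:e}.

By \eqref{eq:between}, if $x\in C_i^\ell$ then $(x_1,x_2)\in N_i$. So $A_{ii'}$ is empty unless $i$ and $i'$ are neighbors, and on $A_{ii'}$ we have $|e_i-e_{i'}|\le C\zeta_i$. In the coordinates of $i$, the set $N_i$ is uniformly bounded. If $i'\ne i$, then $e_i-e_{i'}$ belongs to a finite list of nonconstant affine functions in these coordinates. Hence
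\[
|A_{ii'}|\le Cp_iq_i\,\zeta_i/h_i=C\Phi_i .
\]
The number of neighbors of an index is bounded, so (2) follows.

Let $(i,i')$ be an arc, and put
\[
\bar\zeta=\max(\zeta_i,\zeta_{i'}),\qquad\Delta(x_3)=a_{i'}\zeta_{i'}-a_i\zeta_i .
\]
In the first case of \eqref{eq:arcs} we have $\Delta\ge\bar\zeta/4$ for $0<x_3<\frac1{10}$. In the second case we have $\Delta\ge\bar\zeta$ for $2K<x_3<2K+1$. So in both cases $\bar\zeta/4\le\Delta\le C\zeta_i$ on an interval of length at least $\frac1{10}$.

We use the coordinates of $i$ to choose a half-disc in $C_i$, with diameter on the side shared with $C_{i'}$. We choose it so that on the half-disc every neighbor $i''\ne i,i'$ of $i$ satisfies $e_{i''}\le e_i-c\,h_i$. By Lemma \ref{lem:types}, the constant $c$ and the radius can be taken independent of the arc. Only neighbors of $i$ can attain $u_0$ or $u_1$ over this half-disc. If $\zeta_*$ is small, then \eqref{eq:between} excludes all of them except $i$ and $i'$.

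Now let $x_3$ lie in the interval found above, and consider the points of the half-disc where
\[
\Delta+\frac{\bar\zeta}{20}<e_i-e_{i'}<2\Delta-\frac{\bar\zeta}{20}.
\]
At these points \eqref{eq:adm} gives $v_i^0>v_{i'}^0$ and $v_{i'}^1>v_i^1$, so they belong to $A_{ii'}$. The range allowed for $e_i-e_{i'}$ has length at least $\bar\zeta/10$, and it lies in $(0,C\zeta_*h_i)$. For small $\zeta_*$ the points therefore form a set of area at least $c\,p_iq_i\bar\zeta/h_i$. Integration in the remaining variables gives (3).
\end{proof}

We fix such a $\zeta_*$ from now on. The next proposition balances the swept regions. The mass which enters a cell is carried to $o$ along successors. The mass which leaves a cell is replaced from $o$ along predecessors.

\begin{prop}\label{prop:density}
Given an admissible family, put
\[
\alpha_i=\sum_{i'\in\mathcal S_i}\inn(i'),\qquad\beta_i=\sum_{i'\in\mathcal P_i}\out(i'),
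\]
and define on $\Omega_+$ the function
\begin{equation}\label{eq:f}
f=1+\sum_{i\ne o}\frac{\alpha_i}{|A_{i,S(i)}|}\,\mathbf 1_{A_{i,S(i)}}+\sum_{i\ne o}\frac{\beta_i}{|A_{P(i),i}|}\,\mathbf 1_{A_{P(i),i}} .
\end{equation}
Then $1\le f\le C$ almost everywhere, and
\[
\int_{C_i^0}f\,dx=\int_{C_i^1}f\,dx>0\qquad\text{for all }i\in I .
\]
\end{prop}

\begin{proof}
Lemmas \ref{lem:trees} and \ref{lem:swept} show that $\alpha_i,\beta_i\le C\Phi_i$ and that both denominators are at least $c\,\Phi_i$. The sets $A_{ii'}$ are disjoint up to null sets, and each occurs at most once in each sum. So $f$ is bounded. For $i\ne o$ we have
\begin{align*}
\int_{C_i^0}f-\int_{C_i^1}f
&=\out(i)-\inn(i)+\Big(\alpha_i-\sum_{S(i')=i}\alpha_{i'}\Big)+\Big(\sum_{P(i')=i}\beta_{i'}-\beta_i\Big)\\
&=\out(i)-\inn(i)+\inn(i)-\out(i)=0 .
\end{align*}
The same equality for $i=o$ follows, because both families of cells partition $\Omega_+$ up to null sets. The integrals are positive, since every index is the first member of some arc.
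\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We first realize the functions of Section \ref{sec:swept} by means of \eqref{eq:g}. Write
\[
x_2+e_i(\xi)=\eta_i\cdot\xi-h_i,
\]
so that $\eta_i=(\eps^k\delta_i,1-\delta_i)$ for a strip and $\eta_i=(0,1+\delta_i)$ for a lid. Let $b_i$ be the value of $b$ at the second coordinate of $\eta_i$. That coordinate is $0$ for a base and at least $\frac12$ otherwise. Hence $a_i(x)=1+x_3b_i$. Put
\[
y^i=(\eta_i,\,h_ib_i,\,0,\dots,0),\qquad z_i^\ell=-h_i+(\ell+1)\zeta_i .
\]
Then
\begin{equation}\label{eq:realize}
g(x,y^i,z_i^\ell)=x_2+e_i(x_1,x_2)+(\ell+1)\,a_i(x)\,\zeta_i .
\end{equation}
These functions form an admissible family. Proposition \ref{prop:density} therefore already gives two solutions on $\Omega_+$ for a measure with atoms at the points $y^i$. We now replace the atoms by small balls.

Each $\eta_i$ is an isolated point of the set $\{\eta_{i'}:i'\in I\}$. Let $M=\max_{\bar\Omega_+}|x|$. Choose closed balls $B_i\subset\{y_1>0,\ y_2>0\}$ with the following properties:
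\begin{itemize}
\item their projections to the $(y_1,y_2)$-plane are pairwise disjoint;
\item $b(y_2)=b_i$ on $B_i$;
\item $B_i$ lies within distance $\zeta_i/\big(100M(2K+3)\big)$ of $y^i$.
\end{itemize}
Let $\mathcal K$ be the set of families $\psi=(\psi_i^\ell)$, where $\psi_i^\ell:B_i\to\R$ is $M$-Lipschitz and vanishes at the center of $B_i$. It is a compact convex subset of the product of the spaces $C(B_i)$. For $\psi\in\mathcal K$ put
\begin{equation}\label{eq:v}
v_i^\ell(x)=\max_{y\in B_i}g\big(x,y,z_i^\ell+\psi_i^\ell(y)\big)
=a_i(x)\Big(z_i^\ell+\max_{y\in B_i}\Big[\frac{x\cdot y}{a_i(x)}+\psi_i^\ell(y)\Big]\Big).
\end{equation}
These functions are convex, and they satisfy \eqref{eq:adm} by \eqref{eq:realize} and the choice of the balls. Where $v_i^\ell$ is differentiable, the first two coordinates of its gradient are those of a point of $B_i$. Two Lipschitz functions have equal gradients almost everywhere on the set where they agree. So $\{v_i^\ell=v_{i'}^\ell\}$ is null for $i\neq i'$, and the family is admissible.

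Let $f$ be the density \eqref{eq:f} of this family. Let $\nu_i$ be the uniform measure on $B_i$ with total mass $\int_{C_i^0}f=\int_{C_i^1}f$. Both $f$ and $\nu_i$ depend on $\psi$.

\begin{lem}\label{lem:fixed}
There is $\psi\in\mathcal K$ such that, for all $i$ and $\ell$, the map sending $x$ to the maximizer in \eqref{eq:v} pushes $f\,\mathbf 1_{C_i^\ell}\,dx$ forward to $\nu_i$.
\end{lem}

\begin{proof}
For $\psi\in\mathcal K$, consider on $C(B_i)$ the convex functional
\[
F_{i,\ell}^\psi(\varphi)=\int_{C_i^\ell}\max_{y\in B_i}\Big[\frac{x\cdot y}{a_i(x)}+\varphi(y)\Big]f(x)\,dx-\int_{B_i}\varphi\,d\nu_i .
\]
It does not change when a constant is added to $\varphi$. It is the dual functional of a transport problem between measures of equal mass, with a continuous cost which is $M$-Lipschitz in $y$. By Kantorovich duality \cite[Theorem 5.10]{Villani}, it has an $M$-Lipschitz minimizer. Let $\mathcal T(\psi)$ be the set of $\tilde\psi\in\mathcal K$ such that each $\tilde\psi_i^\ell$ minimizes $F^\psi_{i,\ell}$. This set is nonempty and convex.

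Let $\psi$ run through a convergent sequence in $\mathcal K$. Then each $v_i^\ell$ converges uniformly. The maxima are locally finite and the ties form null sets, so the indicator functions of the sets $C_i^\ell$ converge almost everywhere. By Lemma \ref{lem:swept} and dominated convergence, the numbers $|A_{ii'}|$, $\alpha_i$ and $\beta_i$ converge. Hence $f$ converges in $L^1$. It follows that $F^\psi_{i,\ell}(\varphi)$ is jointly continuous in $(\psi,\varphi)$, and that $\mathcal T$ has closed graph.

Fan's theorem \cite{Fan} states that a set-valued map of a compact convex subset of a locally convex space into itself has a fixed point, provided that it has closed graph and nonempty convex values. So there is $\psi\in\mathcal T(\psi)$. For this $\psi$, the maximizer $y(x)$ in \eqref{eq:v} is unique for almost every $x$, by (A1). The derivative of $F^\psi_{i,\ell}$ at $\psi_i^\ell$ in a direction $\chi\in C(B_i)$ is therefore
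\[
\int_{C_i^\ell}\chi(y(x))\,f(x)\,dx-\int\chi\,d\nu_i .
\]
It vanishes for all $\chi$, which proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $\psi$ from Lemma \ref{lem:fixed}. Put $z_\ell=z_i^\ell+\psi_i^\ell$ on $B_i$. The closure of $\bigcup_iB_i$ is obtained by adding points of the form $(0,s,0,\dots,0)$ with $0\le s\le1$. The functions $z_\ell$ extend continuously to these points with the value $0$. At such a point $g(x,y,0)=sx_2\le u_\ell(x)$, so these points do not change the supremum. By Lemma \ref{lem:fixed}, the map $T_{u_\ell}$ pushes $f\,dx$ forward to $\sum_i\nu_i$, for $\ell=0$ and for $\ell=1$.

Now let
\[
\Omega=(-L,L)^2\times(0,2K+1)\times(0,1)^{n-3}.
\]
Extend $f$ and $u_\ell$ to be even in $x_1$ and in $x_2$. Extend $\sum_i\nu_i$ and $z_\ell$ to be even in $y_1$ and in $y_2$. Divide both measures by their common total mass, and call the results $\mu$ and $\nu$.

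Since $b$ is even, $g$ is invariant when the same reflection is applied to $x$ and to $y$. For $x\in\Omega_+$ and $y\in B_i$, a nontrivial reflection of $y$ alone strictly decreases $g(x,y,z)$. Thus \eqref{eq:u} holds on $\bar\Omega$ with $Y=\spt\nu$, and $T_{u_\ell}$ pushes $\mu$ forward to $\nu$. So $u_0$ and $u_1$ are weak solutions. They are convex because $g$ is affine in $x$. The bounds for $f$ come from Proposition \ref{prop:density}, and the set where $u_0=u_1$ is identified in Lemma \ref{lem:swept}(1).

Finally, $\nu$-almost every $y$ is an interior point of one of the balls, and $z_\ell$ is differentiable there. If such a $y$ is in contact at $x$, then $g_y+g_z\nabla_yz_\ell=0$ at $(x,y,z_\ell(y))$. By (A1*) there is only one such $x$. For a Borel set $\omega\subset\Omega$, let $\omega^*$ be the set of $y$ which are in contact at a point of $\omega$. Then $T_{u_\ell}^{-1}(\omega^*)$ agrees with $\omega$ up to a $\mu$-null set, so $\nu(\omega^*)=\mu(\omega)$. Hence $u_\ell$ is a solution in the sense of Aleksandrov.
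\end{proof}

\section{Uniqueness in the Plane}\label{sec:plane}

The third variable was used in the construction for one purpose. It allowed the ratio $a_{i'}/a_i$ to be close to $1$ on one part of a wall and large on another part. In the plane we shall enclose a contact point in a small disc, on which this ratio can be made almost constant. Throughout this section $g$, $\mu$ and $\nu$ are as in Theorem \ref{thm:plane}, and $Y=\spt\nu$.

\subsection*{The variation}
Let $\mathcal P\subset\mathcal V$ be compact. Let $z_0$ and $\zeta\ge0$ be continuous functions on $Y$ such that $(y,z_0(y)+t\zeta(y))\in\mathcal P$ for $0\le t\le1$. Put
\[
G(x,y,t)=g\big(x,y,z_0(y)+t\zeta(y)\big),\qquad U(x,t)=\max_{y\in Y}G(x,y,t),\qquad w=U(\cdot,1)-U(\cdot,0).
\]
Let $T_0$ and $T_1$ be the maps, defined almost everywhere, which give the maximizers at $t=0$ and at $t=1$. Let $0<a_-\le g_z\le a_+$ and $|\nabla g|\le M$ on $\bar\Omega\times\mathcal P$.

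Let $D$ be either $\Omega$ or a disc in $\Omega$. By \eqref{eq:bilip} there is $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
|g_z(x,\pi)-g_z(x,\pi')|\le a_-\Lambda\big(|\nabla g(x,\pi)-\nabla g(x,\pi')|+|g(x,\pi)-g(x,\pi')|\big)
\end{equation}
for $x\in D$ and $\pi,\pi'\in\mathcal P$. We shall assume the following balance condition, for some $s_0>0$:
\begin{equation}\label{eq:balance}
\mu\{x\in D:\zeta(T_0x)\le s\}\le\mu\{x\in D:\zeta(T_1x)\le s\}\qquad\text{for }0<s\le s_0 .
\end{equation}

We call $y$ \emph{$\eta$-active} at $(x,t)$ if $G(x,y,t)\ge U(x,t)-\eta$. The function $U$ is nondecreasing in $t$, and $a_-\zeta\le\partial_tG\le a_+\zeta$. Hence every $\eta$-active $y$ satisfies
\begin{equation}\label{eq:active}
a_-(1-t)\zeta(y)\le w(x)+\eta,\qquad a_+\zeta(y)\ge w(x)-a_+(1-t)\max\zeta-\eta .
\end{equation}

Given $\eta>0$, choose $y^1,\dots,y^N\in Y$ such that one of them is $\eta/2$-active at each point of $\bar\Omega\times[0,1]$. Then choose $\tau>0$ with $N\tau\le\eta$ and $Ne^{-\eta/(2\tau)}\le\eta$. Write $G_i=G(x,y^i,t)$, $\zeta_i=\zeta(y^i)$, and $a_i=g_z(x,y^i,z_0(y^i)+t\zeta_i)$. Define
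\[
\omega_i=\frac{e^{G_i/\tau}}{\sum_je^{G_j/\tau}},\qquad c_{ij}=\frac{\omega_i\omega_j}{\tau},\qquad\sigma_{ij}=|\nabla G_i-\nabla G_j|,\qquad\theta_s=\sum_{\zeta_i\le s}\omega_i .
\]
The points which are not $\eta$-active have total weight at most $\eta$. If $\partial$ is a derivative in $x$ or in $t$, then for any differentiable functions $F_i$,
\begin{equation}\label{eq:cov}
\partial\sum_i\omega_iF_i=\sum_i\omega_i\,\partial F_i+\sum_{i<j}c_{ij}(F_i-F_j)(\partial G_i-\partial G_j).
\end{equation}

Let $\sum^s$ denote the sum over the pairs $(i,j)$ with $\zeta_j\le s<\zeta_i$. Let $\iint$ denote integration over $D\times[0,1]$ with respect to $d\mu\,dt$. We put
\[
\Pi(s)=\iint{\sum}^sc_{ij}\sigma_{ij},\qquad H(s)=\iint{\sum}^s\frac{c_{ij}\sigma_{ij}^2}{\zeta_i-\zeta_j}.
\]
By \eqref{eq:cov} we have $|\nabla\theta_s|\le\sum^sc_{ij}\sigma_{ij}$. So $\Pi(s)$ controls the average length of the moving boundary of the set which is sent to $\{\zeta\le s\}$.

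Below, $o(1)$ denotes a quantity which tends to $0$ with $\eta$, uniformly in $s\in[\alpha,s_0]$, for each fixed $\alpha>0$. Constants $C$ and $c$ do not depend on $\eta$, $\alpha$ or $s$.

\begin{prop}\label{prop:log}
Assume \eqref{eq:balance}. Then $\int_0^\infty H(r)\,dr\le C$, and for $0<\alpha\le s\le s_0$,
\begin{equation}\label{eq:log}
\int_\alpha^s\Pi(r)\,\frac{dr}r\le2\Lambda\int_0^sH(r)\,dr+o(1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:cov},
\[
\sum_{i<j}c_{ij}\sigma_{ij}^2=\operatorname{div}\sum_i\omega_i\nabla G_i-\sum_i\omega_i\Delta G_i .
\]
We integrate this against a nonnegative function in $C_c^\infty(\mathcal U)$ which equals $1$ on $\Omega$. Since $f$ is bounded, we obtain
\[
\int_0^\infty H\le\iint\sum_{i<j}c_{ij}\sigma_{ij}^2\le C .
\]

Define $H'$ in the same way as $H$, with $|G_i-G_j|$ in place of $\sigma_{ij}$. Let $d_i=(\max_jG_j-G_i)/\tau$, so that $\omega_i\le e^{-d_i}$. The sum $\tau\sum_{i<j}c_{ij}(G_i-G_j)^2$ is the variance of $G_i$ under the weights $\omega_i$. Therefore
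\[
\sum_{i<j}c_{ij}(G_i-G_j)^2\le\tau\sum_id_i^2e^{-d_i}\le N\tau\le\eta,\qquad\text{and so}\qquad\int_0^\infty H'\le\eta .
\]

The net mass swept out of $\{\zeta\le s\}$ is, by \eqref{eq:cov},
\[
F(s):=\int_D\big(\theta_s(x,0)-\theta_s(x,1)\big)\,d\mu=\iint{\sum}^sc_{ij}(a_i\zeta_i-a_j\zeta_j).
\]
For almost every $x$, the weights at $t=0$ and $t=1$ concentrate at $T_0x$ and $T_1x$ as $\eta\to0$. So for all but countably many $s$, the number $F(s)$ tends to the left side of \eqref{eq:balance} minus the right side. Since $|F|\le1$, we get $\int_0^{s_0}F_+\to0$.

For a pair with $0\le\zeta_j\le s<\zeta_i$, \eqref{eq:Lambda} gives
\begin{align*}
\frac{a_i\zeta_i-a_j\zeta_j}{a_-}
&\ge(\zeta_i-\zeta_j)-\Lambda s\,\sigma_{ij}-\Lambda s\,|G_i-G_j|\\
&\ge\frac{\zeta_i-\zeta_j}2-\Lambda s\,\sigma_{ij}-\frac{\Lambda^2s^2(G_i-G_j)^2}{2(\zeta_i-\zeta_j)} .
\end{align*}
Hence
\[
Q(s):=\iint{\sum}^sc_{ij}(\zeta_i-\zeta_j)\le2\Lambda s\,\Pi(s)+R(s),\qquad R(s)=\Lambda^2s^2H'(s)+\frac{2F_+(s)}{a_-},
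\]
and $\int_0^{s_0}R\to0$. By the Cauchy--Schwarz inequality, $\Pi^2\le QH\le2\Lambda s\,\Pi H+RH$. It follows that
\[
\Pi\le2\Lambda sH+\sqrt{RH}.
\]
We divide by $s$ and integrate. The last term contributes at most $\alpha^{-1}(\int R)^{1/2}(\int H)^{1/2}=o(1)$.
\end{proof}

\subsection*{Circles which avoid the contact set}
Let $u_0$ and $u_1$ be weak solutions, given by $z_0$ and $z_1$. Choose $\eps_0>0$ so small that
\[
\mathcal P=\{(y,z):y\in Y,\ \min(z_0,z_1)(y)\le z\le\max(z_0,z_1)(y)+\eps_0\}
\]
is contained in $\mathcal V$.

\begin{lem}\label{lem:circles}
Suppose that $u_1>u_0$ somewhere in $\Omega$, and let $\bar B(x_0,r_2)\subset\Omega$. Then $u_1>u_0$ on the circle $\partial B(x_0,r)$ for almost every $r\in(0,r_2)$. In particular, $u_1>u_0$ almost everywhere in $\Omega$.
\end{lem}

\begin{proof}
Take $D=\Omega$ and $\zeta=(z_1-z_0)_+$. Then $U(\cdot,1)=\max(u_0,u_1)$ and $w=(u_1-u_0)_+$. If $\zeta(T_1x)>0$, then $T_1x$ is in contact with $u_1$ at $x$. Therefore $\zeta(T_1x)\le\zeta(T_{u_1}x)$ almost everywhere. Both $T_0=T_{u_0}$ and $T_{u_1}$ push $\mu$ forward to $\nu$, so \eqref{eq:balance} holds for all $s$.

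Choose $\beta>0$ and a disc $B\Subset\Omega$ on which $w\ge2\beta$. Choose $\kappa\in(0,\frac12)$ with $2\kappa a_+\max\zeta\le\beta$, and let $s_0=\beta/(2a_+)$. Let $t\in[1-2\kappa,1-\kappa]$ and $s\in[\alpha,s_0]$. For small $\eta$, \eqref{eq:active} gives
\[
\theta_s\ge1-\eta\ \text{ on }\{w=0\},\qquad\theta_s\le\eta\ \text{ on }B .
\]

Fix $r_1\in(0,r_2)$. Let $\mathcal R$ be the set of $r\in(r_1,r_2)$ for which $\partial B(x_0,r)$ meets $\{w=0\}$. Let $\Omega'\Subset\Omega$ be a smooth domain containing $B$ and $\bar B(x_0,r_2)$. On a circle, the maximum of $\theta_s$ is at most its mean plus the integral of $|\nabla\theta_s|$. We integrate this over $\mathcal R$. Then we apply the Poincar\'e inequality in $\Omega'$, using that $\theta_s\le\eta$ on $B$. The result is
\[
(1-\eta)\,|\mathcal R|\le C\int_{\Omega'}\big(\theta_s+|\nabla\theta_s|\big)\,dx\le C\int_{\Omega'}|\nabla\theta_s|\,dx+C\eta .
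\]
Since $f\ge c$ on $\Omega'$, integration in $t$ gives $\Pi(s)\ge c\,|\mathcal R|-o(1)$. Proposition \ref{prop:log} now gives $|\mathcal R|\log(s_0/\alpha)\le C+o(1)$. Letting $\eta\to0$ and then $\alpha\to0$, we find that $|\mathcal R|=0$.
\end{proof}

We can now complete the argument.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:plane}}]
Suppose that $u_0(x_0)=u_1(x_0)$ with $x_0\in\Omega$, and that $u_1>u_0$ somewhere. By Lemma \ref{lem:circles} and continuity, $u_1\ge u_0$ on $\bar\Omega$. Every $y\in Y$ is in contact with $u_1$ at some point, so $z_1\ge z_0$ on $Y$.

\emph{Step 1: the choice of a disc.} We replace the variable $z$ by $g(x_0,y,z)$ before choosing $\mathcal P$. This preserves the hypotheses and the solutions, and it makes $g_z(x_0,\cdot)\equiv1$. For $x$ near $x_0$ and $\pi,\pi'\in\mathcal P$ we then have
\[
|g_z(x,\pi)-g_z(x,\pi')|\le C|x-x_0|\,|\pi-\pi'| .
\]
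So on the disc $D=B(x_0,\rho)$, inequality \eqref{eq:Lambda} holds with $\Lambda\le C\rho$. Let $\lambda$ bound the ratio $\sup f/\inf f$ on a fixed neighborhood of $x_0$. By Lemma \ref{lem:circles} we can fix $\rho$ so that
\begin{equation}\label{eq:rho}
2\Lambda(4M\lambda+1)\le\tfrac13\qquad\text{and}\qquad u_1>u_0\ \text{ on }\partial D .
\end{equation}

\emph{Step 2: the balance condition in the disc.} For $y\in Y$, let $\tilde z(y)$ be the largest $z\in[z_1(y),z_1(y)+\eps_0]$ such that $g(\cdot,y,z)\le u_1$ on $\bar D$. This is a continuous function of $y$. Put $\zeta=\tilde z-z_0\geq0$. On $\bar D$ we have $U(\cdot,1)=u_1$ and $w=u_1-u_0$. By (A1), $T_1=T_{u_1}$ almost everywhere in $D$.

Choose $s_0<\eps_0$ with $a_+s_0<\min_{\partial D}(u_1-u_0)$. Suppose that $\zeta(y)\le s_0$, and consider the section
\[
\Sigma=\{x\in\bar\Omega:u_1(x)\le g(x,y,\tilde z(y))\}.
\]
It meets $\bar D$, because $\tilde z(y)<z_1(y)+\eps_0$. On $\Sigma$ we have $u_1-u_0\le a_+s_0$, so $\Sigma$ does not meet $\partial D$. Since $\Sigma$ is connected, it lies in $D$. It contains every point at which $y$ is in contact with $u_1$. Therefore, for $s\le s_0$,
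\[
\mu\{x\in D:\zeta(T_1x)\le s\}=\nu\{\zeta\le s\}\ge\mu\{x\in D:\zeta(T_0x)\le s\}.
\]
This is \eqref{eq:balance}.

\emph{Step 3: a bound for $H$.} Put $V(s)=\iint\theta_s$. By \eqref{eq:cov},
\[
\sum_{\substack{i<j\\ \zeta_i,\zeta_j\le s}}c_{ij}\sigma_{ij}^2\le\operatorname{div}\sum_{\zeta_i\le s}\omega_i\nabla G_i+C\theta_s+M{\sum}^sc_{ij}\sigma_{ij}.
\]
We integrate over $D$. The boundary term is at most
\[
M\int_{\partial D}\theta_s\le M\int_D|\nabla\theta_s|+\frac{2M}\rho\int_D\theta_s ,
\]
as one sees by integrating the divergence of $\theta_s(x)\,(x-x_0)/\rho$. The only other pairs which contribute to $\int_0^sH$ are those in $\sum^s$, and for them we use $\sigma_{ij}^2\le2M\sigma_{ij}$. Altogether,
\begin{equation}\label{eq:H}
\int_0^sH\le4M\lambda\,\Pi(s)+C_2V(s),
\end{equation}
where $C_2\ge1$ may depend on $\rho$.

Suppose that $y$ is $\eta$-active at $(x,t)$ and that $\zeta(y)\le s$. Then $y$ is $(\eta+a_+s)$-active at $(x,0)$. Consider the set of $x\in D$ at which some $y$ with $\zeta(y)\le s$ is $(\eta+a_+s)$-active at time $0$. As $\eta$ and $s$ decrease to $0$, it decreases to a set which agrees almost everywhere with $\{\zeta\circ T_0=0\}\cap D$. By \eqref{eq:balance}, the measure of this set is at most
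\[
\mu\{x\in D:\zeta(T_1x)=0\}\le\mu\{w=0\}\cap D=0,
\]
where the last equality comes from Lemma \ref{lem:circles}.

So for small $s$ and $\eta$, the function $(\theta_s-\eta)_+$ vanishes outside a subset of $D$ of arbitrarily small area $A$, uniformly in $t$. The Sobolev--Poincar\'e inequality and H\"older's inequality give
\[
\int_D(\theta_s-\eta)_+\le C\sqrt A\int_D|\nabla\theta_s| .
\]
Hence there is $s_1\in(0,s_0]$ such that
\begin{equation}\label{eq:V}
C_2V(s)\le\Pi(s)+o(1)\qquad\text{for }\alpha\le s\le s_1 .
\end{equation}

\emph{Step 4: conclusion.} Let $0<\alpha<s_1/2$ and $\Psi(s)=\int_\alpha^s\Pi(r)\,dr/r$. By \eqref{eq:log}, \eqref{eq:rho}, \eqref{eq:H} and \eqref{eq:V},
\[
3\Psi(s)\le s\Psi'(s)+o(1)\qquad\text{for almost every }s\in[\alpha,s_1].
\]
Thus $(s^{-3}\Psi)'\ge-o(1)$. Proposition \ref{prop:log} gives $\Psi(s_1)\le C+o(1)$, and so $\Psi(2\alpha)\le C\alpha^3+o(1)$. Since $V$ is nondecreasing, \eqref{eq:V} yields
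\[
V(\alpha)\log2\le\Psi(2\alpha)+o(1)\le C\alpha^3+o(1).
\]

On the other hand, $w(x_0)=0$, so $w(x)\le C|x-x_0|$ on $D$. By \eqref{eq:active}, for small $\eta$ we have $\theta_\alpha\ge1-\eta$ whenever $|x-x_0|\le c\,\alpha$ and $t\le\frac12$. Hence $V(\alpha)\ge c\,\alpha^2$. Letting $\eta\to0$, we obtain $c\,\alpha^2\le C\alpha^3$, which is false for small $\alpha$.

Therefore $u_1\le u_0$ everywhere. Exchanging the roles of the two solutions gives $u_0=u_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aleks} A. D. Aleksandrov, \emph{Existence and uniqueness of a convex surface with a given integral curvature}, C. R. (Doklady) Acad. Sci. URSS \textbf{35} (1942), 131--134.

\bibitem{AT} G. Awanou and G. Tsogtgerel, \emph{On uniqueness of weak solutions to the second boundary value problem for generated prescribed Jacobian equations}, arXiv:2110.03084.

\bibitem{GIP} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang and Y. Zhao, \emph{The Gauss image problem}, Comm. Pure Appl. Math. \textbf{73} (2020), 1406--1452.

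\bibitem{Fan} K. Fan, \emph{Fixed-point and minimax theorems in locally convex topological linear spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{38} (1952), 121--126.

\bibitem{Ford} W. Ford, \emph{Quantitative uniqueness of Kantorovich potentials}, arXiv:2603.29595.

\bibitem{GMT} A. Gallou\"et, Q. M\'erigot and B. Thibert, \emph{A damped Newton algorithm for generated Jacobian equations}, arXiv:2101.08080.

\bibitem{Primer} N. Guillen, \emph{A primer on generated Jacobian equations: geometry, optics, economics}, Notices Amer. Math. Soc. \textbf{66} (2019), 1401--1411.

\bibitem{GK} N. Guillen and J. Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

\bibitem{GH} C. E. Guti\'errez and Q. Huang, \emph{The near field refractor}, arXiv:1307.5709.

\bibitem{KW} A. Karakhanyan and X.-J. Wang, \emph{On the reflector shape design}, J. Differential Geom. \textbf{84} (2010), 561--610.

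\bibitem{KLM} J. Kitagawa, C. Letrouit and Q. M\'erigot, \emph{Stability of optimal transport maps on Riemannian manifolds}, preprint, 2025.

\bibitem{KO} S. A. Kochengin and V. I. Oliker, \emph{Determination of reflector surfaces from near-field scattering data}, Inverse Problems \textbf{13} (1997), 363--373.

\bibitem{Loeper} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem{Moser} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{NS} G. N\"oldeke and L. Samuelson, \emph{The implementation duality}, Econometrica \textbf{86} (2018), 1283--1324.

\bibitem{Rankin} C. Rankin, \emph{Distinct solutions to generated Jacobian equations cannot intersect}, arXiv:2002.04178.

\bibitem{RankinThesis} C. Rankin, \emph{Regularity and uniqueness results for generated Jacobian equations}, Ph.D. thesis, arXiv:2201.02266.

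\bibitem{Semenov} V. Semenov, \emph{The uniqueness of the Gauss image measure}, arXiv preprint, 2023.

\bibitem{Tru} N. S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.

\bibitem{Whitney} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935), 514--517.

\end{thebibliography}

\end{document}
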